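\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Td}{{\mathbb{T}^d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}
\DeclareMathOperator{\dive}{div}

\title[Particle approximation with the optimal number of particles]{Deterministic particle approximation of a fourth-order equation with the optimal number of particles}
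\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cahn-Hilliard, thin-film equation, deterministic particle approximation, blob method, Wasserstein gradient flows}

\begin{document}

\begin{abstract}
We study deterministic particle approximations of the equation $\partial_t\rho+\dive(\rho\nabla\Delta\rho)+\chi\Delta\rho^m=0$ on the torus. Elbar and Fern\'andez-Jim\'enez obtained one for $m=2$, using an artificial viscosity and a number $N$ of particles which is doubly exponential in the inverse of the regularisation length $\ee$. We introduce a particle gradient flow in which the blobs can deform at a logarithmic cost. Up to a subsequence, it converges to a global weak solution from every sequence of initial configurations with bounded energy. This holds in all dimensions, for all subcritical exponents, and for the critical exponent below the critical mass. It is enough to take $N=\ee^{-d}$, the exponent $d$ is optimal, and smooth positive solutions are approximated at an algebraic rate. For the usual rigid blobs the corresponding statement is false: in dimension one, with the exponential kernel, we show that the sharp condition is $N\ee^2\to\infty$.
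\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of particles needed in a deterministic particle approximation (DPA) of
\begin{equation}\label{eq:CH}\tag{CH}
\partial_t\rho+\dive(\rho\nabla\Delta\rho)+\chi\Delta\rho^m=0
\end{equation}
on $\Td=\R^d/\mathbb Z^d$, where $\rho(t)$ is a probability density, $m>1$ and $\chi\ge0$. For $\chi=0$ this is the thin-film equation with linear mobility \cite{BF,MMS}, and for $m=2$ it is a model of cell-cell adhesion \cite{FBC}. It is the $2$-Wasserstein gradient flow of
\[
\mf[\rho]\coloneqq\int_\Td\Big(\frac12|\nabla\rho|^2-f(\rho)\Big)\diff x,\qquad f(r)\coloneqq\frac{\chi}{m-1}r^m,
\]
with $\mf=+\infty$ outside $H^1(\Td)$. Let $m_c=2+\frac2d$, and let $C_{GN}$ be the best constant in the inequality $\int|g|^{m_c}\le C_{GN}\|\nabla g\|_{L^2}^2\|g\|_{L^1}^{2/d}$ on $\R^d$. We assume throughout that
\begin{equation}\label{eq:range}
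1<m<m_c,\qquad\text{or}\qquad m=m_c\ \text{ and }\ \chi<\frac{m_c-1}{2C_{GN}}.
\end{equation}
This is the range in which Carrillo, Esposito, Falc\'o and Fern\'andez-Jim\'enez \cite{CEFF} construct global weak solutions.

The standard way to obtain a DPA is the blob method \cite{Oe,LM,CCP}. Each particle $X_i$ carries a translate of a mollifier $\omega_\ee$, and the particles follow the gradient flow of the energy of the resulting density:
\begin{equation}\label{eq:RB}\tag{RB}
\dot X_i=-N\nabla_{X_i}\mf[u],\qquad u=\avg\omega_\ee(\cdot-X_i).
\end{equation}
We call these blobs \emph{rigid}. Elbar and Fern\'andez-Jim\'enez \cite[Theorem 1.11]{EF} prove that a variant of \eqref{eq:RB} converges along a subsequence to a weak solution when $m=2$ and $\chi=1$. Their scheme has four parameters. It contains a nonlocal Laplacian and an artificial viscosity, whose range $\alpha$ is exponentially small in a power of $1/\ee$. The initial empirical measure must approximate $\rho_0$ with an error $o(e^{-\lambda T})$, where $\lambda$ grows like a power of $1/\alpha$. Thus $N$ is doubly exponential in a power of $1/\ee$. The sharp relation between $N$ and $\ee$ and the rate of convergence are left open there. In dimension one there are also Lagrangian schemes built on the ordering of the particles \cite{OM}.

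Much more is known for second-order equations. For the porous medium equation, the regime $N\ee^d\to\infty$ was reached by Oelschl\"ager \cite{Oe} for regular solutions, by Kim and Park \cite{KP} with a possibly vanishing noise, and by Deng, Gangbo and Wang \cite{DGW} for implicit schemes. We refer to \cite{GSW} for smooth solutions of the Euler equations and to \cite{MS} for hypersingular interactions on the line. These works use the regularity of the limit or a convexity property of the energy. Neither is available for weak solutions of \eqref{eq:CH}.

The statement one would like is that a DPA converges from \emph{every} sequence of initial configurations with bounded energy, with no further relation between $N$ and $\ee$. There are two obstacles. First, the $H^2$ estimate for \eqref{eq:CH} comes from the entropy, which is infinite for particles. Second, rigid blobs can store energy in a microstructure. A lattice is stationary for \eqref{eq:RB} by symmetry, and for a smooth even kernel its mesh can be tuned against $\ee$ so that $u\rightharpoonup1$ while $\|\nabla u\|_{L^2}=1$. Since each site may carry many particles, a large $N$ does not exclude this.

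We remove both obstacles by letting the blobs deform. For $0<\ee\le1/e$ we put
\begin{equation}\label{eq:cost}
\kappa\coloneqq|\log\ee|^{-1/2},\qquad q(z)\coloneqq\sum_{j=1}^d\frac{\sin^2(\pi z_j)}{\pi^2},\qquad c(z,s)\coloneqq\kappa\log\frac{s^2+q(z)}{\ee s}.
\end{equation}
The function $q$ is a smooth periodic substitute for $|z|^2$. The particle $X_i$ now carries an arbitrary probability measure $u_i$ and a radius $s_i\ge\ee$. The energy of a configuration $X\in(\Td)^N$ is
\begin{equation}\label{eq:energy}
E_\ee(X)\coloneqq\min_{u_i\in\mP(\Td),\ s_i\ge\ee}\bigg\{\mf\Big[\avg u_i\Big]+\avg\int_\Td c(y-X_i,s_i)\diff u_i(y)\bigg\}.
\end{equation}
Our particle system is the gradient flow $\dot X=-N\nabla E_\ee(X)$, that is,
\begin{equation}\label{eq:DB}\tag{DB}
\dot X_i=v_i\coloneqq\int_\Td\nabla_zc(y-X_i,s_i)\diff u_i(y).
\end{equation}
It has the single parameter $\ee$ and no artificial viscosity.

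With a quadratic cost in place of $c$, formula \eqref{eq:energy} is the Moreau-Yosida regularisation in the Wasserstein space. This was used to build particle methods for second-order equations by Leclerc, M\'erigot, Santambrogio and Stra \cite{LMSS}, whose convergence result is conditional for $d\ge2$, and by Gallou\"et, M\'erigot and Natale \cite{GMN}, who treat smooth solutions. Our modification is the cost \eqref{eq:cost}. It is essentially quadratic for small blobs, but a blob never exerts a stress larger than $O(\kappa)$ per unit mass, however much it is stretched. A macroscopic stretching still costs about $\kappa|\log\ee|$, which diverges.

\subsection{Main results}

For a probability density $u\in H^1(\Td)$ and a smooth vector field $\xi$ we define
\[
\mQ(u,\xi)\coloneqq\int_\Td\Big(\nabla u\otimes\nabla u:\nabla\xi+\Big(\frac12|\nabla u|^2-\chi u^m\Big)\dive\xi+u\nabla u\cdot\nabla\dive\xi\Big)\diff x.
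\]
If $u$ is smooth and positive, integration by parts gives
\begin{equation}\label{eq:Qsmooth}
\mQ(u,\xi)=\int_\Td\big(-\Delta u-f'(u)\big)\dive(u\xi)\diff x.
\end{equation}

\begin{defn}[Weak solution]\label{def:weak}
A weak solution of \eqref{eq:CH} on $[0,T]$ with initial datum $\rho_0$ is a curve $\rho\in C([0,T];\mP(\Td))\cap L^\infty(0,T;H^1(\Td))\cap L^2(0,T;H^2(\Td))$ such that, for all $\varphi\in C_c^\infty([0,T)\times\Td)$,
\[
-\int_0^T\!\!\int_\Td\rho\,\partial_t\varphi\diff x\diff t-\int_\Td\rho_0\,\varphi(0)\diff x=\int_0^T\mQ(\rho,\nabla\varphi)\diff t.
\]
\end{defn}

The regularity class is that of \cite[Definition 1.5]{EF}. The coefficients in $\mQ$ are dictated by \eqref{eq:Qsmooth}, and two of them differ from those printed there.

\begin{defn}[Particle solution]
An optimal family for $X$ is a minimiser $(u_i,s_i)_{i\le N}$ in \eqref{eq:energy}. Its density is $u=\frac1N\sum_iu_i$, its cost is $\mC=E_\ee(X)-\mf[u]$, and its velocities are the vectors $v_i$ in \eqref{eq:DB}. A solution of \eqref{eq:DB} is a Lipschitz curve $X:[0,\infty)\to(\Td)^N$, with a measurable choice of optimal families for $X(t)$, such that $\dot X_i=v_i$ for a.e.\ $t$.
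\end{defn}

For both particle systems we write
\[
\mu\coloneqq\avg\delta_{X_i},\qquad D\coloneqq\avg|v_i|^2
\]
for the empirical measure and the dissipation, where $v_i$ is the velocity of $X_i$.

\begin{thm}[Well-posedness of the particle system]\label{thm:wp}
For every initial configuration, \eqref{eq:DB} has a solution. Every solution satisfies
\begin{equation}\label{eq:EDI}
E_\ee(X(t))+\int_0^tD=E_\ee(X(0))\qquad\text{for all }t\ge0.
\end{equation}
For Lebesgue almost every initial configuration the curve $X$ is unique.
\end{thm}

This is proved in Section~\ref{sec:wp}. Our main result applies to all solutions, unique or not.

\begin{thm}[Particle approximation to \eqref{eq:CH}]\label{thm:main}
Let $d\ge1$, $T>0$, and assume \eqref{eq:range}. Let $\ee_k\to0$, and let $X^k$ be solutions of \eqref{eq:DB} with parameter $\ee_k$ and any number $N_k$ of particles. Suppose that
\begin{equation}\label{eq:hyp}
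\mu_k(0)\to\rho_0\ \text{ narrowly},\qquad\sup_kE_{\ee_k}(X^k(0))<\infty.
\end{equation}
Then every subsequence has a further subsequence along which the empirical measures $\mu_k$ and the densities $u^k$ satisfy
\begin{equation}\label{eq:conv}
\sup_{t\in[0,T]}\W_2(\mu_k(t),\rho(t))\to0,\qquad u^k\to\rho\ \text{ strongly in }L^2(0,T;H^1(\Td)),
\end{equation}
where $\rho$ is a weak solution of \eqref{eq:CH} with initial datum $\rho_0$.
\end{thm}

The next statement translates \eqref{eq:hyp} into a number of particles.

\begin{prop}[Number of particles]\label{prop:number}
Let $\rho_0\in H^1(\Td)$ be a probability density.
\begin{enumerate}[label=(\roman*)]
\item Every configuration satisfies $E_\ee(X)\le\mf[\rho_0]+2\kappa\log\big(1+\W_1(\mu,\rho_0)/\ee\big)$.
\item For every $N$ there is a configuration with $\W_1(\mu,\rho_0)\le CN^{-1/d}$. If $\inf\rho_0>0$, the same holds for $\W_2$.
\item If $E_\ee(X)\le M$, then $N\ge\ee^{-d}\exp\big(-C(M)|\log\ee|^{1/2}\big)$.
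\end{enumerate}
\end{prop}

Hence the exponential accuracy required in \cite{EF} is replaced by $\W_1(\mu_k(0),\rho_0)=O(\ee_k)$. This can be achieved with $N_k\simeq\ee_k^{-d}$, and no smaller power of $1/\ee_k$ is compatible with bounded energy. Theorem~\ref{thm:main} and Proposition~\ref{prop:number} are proved in Section~\ref{sec:conv}.

Although $\kappa$ decays slowly, it does not limit the accuracy of the method on smooth solutions.

\begin{thm}[Rate of convergence]\label{thm:rate}
Let $\rho\in C^\infty([0,T]\times\Td)$ be a positive solution of \eqref{eq:CH}, and put $\tau=\ee^2/\kappa$. There are $C,\ee_0>0$ such that, for $\ee\le\ee_0$, every solution of \eqref{eq:DB} with $\theta\coloneqq\W_2(\mu(0),\rho(0))\le\sqrt\tau$ satisfies
\[
\sup_{t\in[0,T]}\Big(\|u(t)-\rho(t)\|_{H^1}^2+\W_2^2(\mu(t),\rho(t))\Big)\le C\Big(\tau+\frac{\theta^2}{\tau}\Big).
\]
In particular, for the data of Proposition~\ref{prop:number}(ii) and $\tau=N^{-1/d}$, the error is $O(N^{-1/(2d)})$.
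\end{thm}

We prove this in Section~\ref{sec:rate}. Finally, we return to rigid blobs and find their exact threshold in a model case. Let $d=1$ and let $\omega_\ee$ be the periodisation of $\frac1{2\ee}e^{-|x|/\ee}$, a kernel used for the porous medium equation in \cite{DIS}. For $m=2$, \eqref{eq:RB} is then the aggregation system with pair potential
\[
\frac{\omega_\ee-\omega_\ee\ast\omega_\ee}{\ee^2}-2\chi\,\omega_\ee\ast\omega_\ee,
\]
a one-scale analogue of the potential of \cite{EF} with no viscosity term. Given $\rho_0$, let $x_0$ be one of its minimum points. A \emph{quantile configuration} is one with $\int_{x_0}^{X_i}\rho_0=(i-\frac12)/N$ for all $i$.

\begin{thm}[Sharp threshold for rigid blobs]\label{thm:rigid}
Consider \eqref{eq:RB} with $d=1$ and the exponential kernel, under assumption \eqref{eq:range}. Let $\ee_k\to0$, $T>0$, and let $\rho_0\in H^1(\T)$ be a probability density.
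\begin{enumerate}[label=(\roman*)]
\item If $N_k\ee_k^2\to\infty$, the conclusion of Theorem~\ref{thm:main} holds for all initial configurations of distinct points with $\mu_k(0)\to\rho_0$ narrowly and $\sup_k\mf[u^k(0)]<\infty$. Quantile configurations have these properties.
\item Suppose that $N_k\ee_k^2\to a\in(0,\infty)$ and that $\{\rho_0>0\}$ is an arc of length less than $1$. Quantile configurations still have these properties. However, no subsequence of the corresponding $\mu_k$ converges narrowly on $(0,T)\times\T$ to a weak solution of \eqref{eq:CH}.
\item If $N_k\ee_k^2\to0$, no sequence of configurations has bounded energy.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec:rigid}. In case (ii) the number $N\ee$ of particles per blob diverges like $1/\ee$. Thus the condition $N\ee^d\to\infty$ of the second-order theory is not sufficient for \eqref{eq:RB}.

\begin{rem}[Scope]
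The force in \eqref{eq:DB} is obtained by solving a variational problem and is not a pair force. We do not determine the threshold for \eqref{eq:RB} with other kernels or with $d\ge2$, and we do not claim that the exponent in Theorem~\ref{thm:rate} is sharp. As in \cite{EF}, subsequences appear because no uniqueness theorem is available in the class of Definition~\ref{def:weak}.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the tools and outlines the main argument. Sections~\ref{sec:wp}, \ref{sec:conv} and~\ref{sec:rate} treat the well-posedness, the convergence and the rate of \eqref{eq:DB}. Section~\ref{sec:rigid} deals with rigid blobs and depends only on Subsection~\ref{sec:energy}.

\subsection{Notations and functional settings}
We write $|x-y|$ for the geodesic distance on $\Td$. The space $\mP(\Td)$ of probability measures carries the narrow topology, which is metrised by the Wasserstein distances $\W_1\le\W_2$. Absolutely continuous measures are identified with their densities. Constants $C$ may depend on $d,m,\chi,T$ and on the bound for the energy. Unless we say otherwise, they do not depend on $N$ or $\ee$.

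\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the energy functional}\label{sec:energy}

The embedding $H^1(\Td)\subset L^{2+4/d}(\Td)$ is compact, and both $m$ and $2(m-1)$ are at most $2+\frac4d$. Hence, on bounded subsets of $H^1$, the norm $\|f'(u)\|_{L^2}$ is bounded, $\int f(u)$ is weakly continuous, and $\mQ(\cdot,\xi)$ is Lipschitz. The following is the periodic version of the lower bound in \cite{CEFF}.

\begin{lem}\label{lem:coercive}
For $u\in\mP(\Td)$ we have $\mf[u]\ge C^{-1}\|u\|_{H^1}^2-C$. Moreover, $\mf$ is lower semicontinuous on $\mP(\Td)$.
\end{lem}

\begin{proof}
Take $\phi\in C_c^\infty((0,1)^d)$ with $0\le\phi\le1$. We apply the Gagliardo-Nirenberg inequality to $\phi\,u(\cdot+y)$ and integrate over $y\in\Td$. The cross term vanishes, and
\[
\int\phi^{m_c}\int_\Td u^{m_c}\le C_{GN}\big(\|\nabla u\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2\|u\|_{L^2}^2\big).
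\]
We can take $\int\phi^{m_c}$ close to $1$, and absorb $\|u\|_{L^2}^2$ because $m_c>2$. This gives $\int u^{m_c}\le(C_{GN}+\delta)\|\nabla u\|_{L^2}^2+C_\delta$ for every $\delta>0$. The lower bound follows from \eqref{eq:range} and the inequalities of Young and Poincar\'e. Semicontinuity then follows from the compact embedding.
\end{proof}

The Fourier coefficient of $u-\tilde u$ at $n\in\mathbb Z^d$ is at most $2\pi|n|\W_1(u,\tilde u)$ in modulus. Splitting the frequencies, we get for probability densities $u,\tilde u$ and $\delta>0$
\begin{equation}\label{eq:interp}
\|u-\tilde u\|_{L^2}\le\delta\|\nabla(u-\tilde u)\|_{L^2}+C_\delta\W_1(u,\tilde u).
\end{equation}

\begin{lem}[Compactness]\label{lem:compact}
Let $X^k$ be Lipschitz curves of configurations with $\int_0^TD_k\le C$. Let $u^k(t)$ be probability densities with $\|u^k(t)\|_{H^1}\le C$ and $\sup_t\W_2(u^k(t),\mu_k(t))\to0$. Then there is $\rho\in C([0,T];\mP(\Td))$ with $\|\rho(t)\|_{H^1}\le C$ such that, along a subsequence,
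\[
\sup_{t\in[0,T]}\Big(\W_2(\mu_k(t),\rho(t))+\|u^k(t)-\rho(t)\|_{L^2}\Big)\to0.
\]
If $d=1$, then $u^k\to\rho$ uniformly.
\end{lem}

\begin{proof}
We have $\W_2^2(\mu_k(t),\mu_k(t'))\le|t-t'|\int_0^TD_k$. The claims follow from the Arzel\`a-Ascoli theorem, \eqref{eq:interp} and, for $d=1$, the inequality $\|g\|_{L^\infty}^2\le C\|g\|_{L^2}\|g\|_{H^1}$.
\end{proof}

We also record that, for any Lipschitz curve with velocities $v_i$ and any $\varphi\in C_c^\infty([0,T)\times\Td)$,
\begin{equation}\label{eq:continuity}
-\int_0^T\!\!\int_\Td\partial_t\varphi\diff\mu\diff t-\int_\Td\varphi(0)\diff\mu(0)=\int_0^T\avg v_i\cdot\nabla\varphi(t,X_i)\diff t.
\end{equation}

\subsection{The cost function}

We use repeatedly that $\sqrt{q(z)}\le|z|\le\frac\pi2\sqrt{q(z)}$ and $|\nabla q|\le2\sqrt q$. The latter gives
\begin{equation}\label{eq:gradc}
|\nabla_zc(z,s)|\le\frac{2\kappa\sqrt{q(z)}}{s^2+q(z)}.
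\end{equation}

\begin{lem}\label{lem:cost}
For $z\in\Td$ and $s\ge\ee$ the following properties hold.
\begin{enumerate}[label=(c$_{\arabic*}$)]
\item\label{c1} $c(z,s)\ge\frac\kappa2\log(1+q(z)/\ee^2)=\frac12c(z,\ee)$.
\item\label{c2} $|z|\,|\nabla_zc(z,s)|\le\pi\min\{\kappa,c(z,s)\}$.
\item\label{c3} $|z|^2\le C\kappa\,c(z,s)$.
\item\label{c4} For every $\delta>0$ there is $\ee_0>0$ such that $|z|\le\delta\,c(z,s)+C_\delta\,\ee^2/\kappa$ whenever $\ee\le\ee_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Property \ref{c1} follows from $(s^2+q)/s\ge\sqrt{s^2+q}\ge\sqrt{\ee^2+q}$. For \ref{c2}, we combine \eqref{eq:gradc} with $\frac q{s^2+q}\le\log(1+q/s^2)\le c/\kappa$. Since $q\le d$, concavity gives $\log(1+q/\ee^2)\ge\frac qd\log(1+d/\ee^2)\ge2q/(d\kappa^2)$, which proves \ref{c3}.

For \ref{c4} we use \ref{c1} in three ranges. If $q\le\ee^2$, then $c\ge\kappa q/(4\ee^2)$ and we apply Young's inequality. If $\ee^2\le q\le\ee$, then $c\ge\kappa/4$ and $|z|\le2\sqrt\ee$. If $q\ge\ee$, then $c\ge1/(2\kappa)$. In the last two ranges $|z|/c\to0$ uniformly as $\ee\to0$.
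\end{proof}

\subsection{A pointwise inequality for the logarithmic gradient}

We recall the following classical fact, see \cite{Ha}. If $g\in W^{1,p}(\Td)$ and $1<p<\infty$, there is $G\ge|\nabla g|$ with $\|G\|_{L^p}\le C\|\nabla g\|_{L^p}$ such that
\begin{equation}\label{eq:hajlasz}
|g(y)-g(y')|\le|y-y'|\big(G(y)+G(y')\big)
\end{equation}
for $y,y'$ outside a null set. One can take for $G$ a multiple of the maximal function of $|\nabla g|$. We need a version for $\nabla\log u$ that remains useful when $u$ vanishes between $y$ and $y'$.

\begin{lem}\label{lem:log}
Let $u\in H^2(\Td)$ be a probability density, and put $\zeta=\nabla u/u$ on $\{u>0\}$. There is $b\ge0$ with $\|b\|_{L^2}\le C\|\Delta u\|_{L^2}$ such that, for $y,y'\in\{u>0\}$ outside a null set,
\[
|\zeta(y)|^2\le\frac{b(y)}{u(y)},\qquad|\zeta(y)-\zeta(y')|\le|y-y'|\Big(\frac{b(y)}{u(y)}+\frac{b(y')}{u(y')}\Big).
\]
\end{lem}

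\begin{proof}
For smooth positive $u$ we have
\[
\int\frac{|\nabla u|^4}{u^2}=\int\frac{\dive(|\nabla u|^2\nabla u)}u\le C\int\frac{|\nabla u|^2}u|D^2u|.
\]
This gives the inequality $\|\nabla\sqrt u\|_{L^4}^2\le C\|\Delta u\|_{L^2}$ of Lions and Villani \cite{LV}, which extends to our $u$ by approximation with $e^{t\Delta}u$. Let $\alpha\in L^4$ and $\beta\in L^2$ be given by \eqref{eq:hajlasz} for $\sqrt u$ and $\nabla u$, and put $b=\beta+6\alpha^2$. Then $|\zeta|\le2\alpha/\sqrt u$, which proves the first bound.

For the second bound we may assume that $u(y)\le u(y')$. We write
\[
\zeta(y)-\zeta(y')=\frac{\nabla u(y)-\nabla u(y')}{u(y')}+\zeta(y)\,\frac{u(y')-u(y)}{u(y')}.
\]
The first term is at most $|y-y'|\big(\frac\beta u(y)+\frac\beta u(y')\big)$. Moreover,
\[
\frac{u(y')-u(y)}{u(y')}\le2\,\frac{\sqrt{u(y')}-\sqrt{u(y)}}{\sqrt{u(y')}}\le2|y-y'|\Big(\frac{\alpha}{\sqrt u}(y)+\frac{\alpha}{\sqrt u}(y')\Big).
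\]
Hence the second term is at most $|y-y'|\big(6\frac{\alpha^2}u(y)+2\frac{\alpha^2}u(y')\big)$.
\end{proof}

\subsection{Sketch of proof}

We never compare the particles with a nonlocal equation, which is the source of an exponential loss in \cite{EF}. Instead, in the spirit of \cite{SS}, we prove two estimates at a fixed time, valid for every configuration. Transporting the blobs along a smooth field $\xi$ and using \ref{c2} gives
\[
\avg v_i\cdot\xi(X_i)=\mQ(u,\xi)+O(\kappa).
\]
To pass to the limit in $\mQ$ we need an $H^2$ bound, which formally corresponds to the choice $\xi=\nabla\log u$. This field is neither smooth nor bounded. However, the optimality of the radius $s_i$ keeps a fixed fraction of each blob within a distance $O(s_i)$ of its particle. We replace $\xi(X_i)$ by an average over this part of the blob, and Lemma~\ref{lem:log} controls the error. The result is $\|\Delta u\|_{L^2}^2\le2D+C$. Thus the dissipation of the energy does the work usually done by the entropy.

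\section{Well-posedness for fixed \texorpdfstring{$\ee$ and $N$}{epsilon and N}. Proof of Theorem~\ref{thm:wp}}\label{sec:wp}

In this section constants may depend on $\ee$ and $N$.

\textit{Step 1. The optimal families.} The cost is increasing in $s$ for $s\ge\sqrt d$, so we may restrict \eqref{eq:energy} to $s_i\in[\ee,\sqrt d]$. The admissible families then form a compact metric space. On it the term $\mf$ is lower semicontinuous, and the cost term is continuous and uniformly Lipschitz in $X$. Therefore the minimum is attained, $E_\ee$ is Lipschitz, and the pairs formed by a configuration and one of its optimal families form a compact set.

Let $\mathcal V(X)\subset\R^{dN}$ be the set of velocities of the optimal families for $X$. Its graph is compact. An optimal family for $X$ is a competitor for $X+H$, and $D^2_zc$ is bounded. Hence
\begin{equation}\label{eq:semiconcave}
E_\ee(X+H)\le E_\ee(X)-\tfrac1N\,v\cdot H+C|H|^2\qquad\text{for all }v\in\mathcal V(X),\ H\in\R^{dN}.
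\end{equation}
Thus $E_\ee$ is semiconcave and $\mathcal V\subset-N\partial^+E_\ee$, where $\partial^+$ is the superdifferential.

\textit{Step 2. The energy identity.} Inequality \eqref{eq:semiconcave} extends to the convex hull $\operatorname{co}\mathcal V(X)$. Let $X$ be a Lipschitz curve with $\dot X\in\operatorname{co}\mathcal V(X)$ a.e. We apply \eqref{eq:semiconcave} with $v=\dot X(t)$ and $H=X(t+h)-X(t)$, and let $h\to0$ from both sides. This gives $\frac{\diff}{\diff t}E_\ee(X)=-\frac1N|\dot X|^2$ a.e., and in particular \eqref{eq:EDI}.

\textit{Step 3. Existence.} We follow Bressan, Cellina and Colombo \cite{BCC}. Let $X^n$ be explicit Euler polygons for $\dot X\in\mathcal V(X)$ with step $1/n$. They are uniformly Lipschitz, so a subsequence converges locally uniformly to a curve $X$, with $\dot X^n\rightharpoonup\dot X$ in $L^2_{loc}$. Since the graph of $\mathcal V$ is compact, $\dot X\in\operatorname{co}\mathcal V(X)$ a.e. Summing \eqref{eq:semiconcave} over the steps and using Step 2, we get for every integer $T$
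\[
\limsup_n\frac1N\int_0^T|\dot X^n|^2\le E_\ee(X(0))-E_\ee(X(T))=\frac1N\int_0^T|\dot X|^2.
\]
Hence $\dot X^n\to\dot X$ strongly, and a.e.\ along a subsequence. It follows that $\dot X\in\mathcal V(X)$ a.e. The optimal families can be chosen measurably, because a continuous surjection between compact metric spaces has a Borel right inverse.

\textit{Step 4. Uniqueness.} This is a general property of one-sided Lipschitz fields, see \cite{LS}, and we recall the argument. By semiconcavity, the reversed inclusion $\dot Y\in N\partial^+E_\ee(Y)$ has a unique flow $\Psi_t$. It is the uniform limit of the flows associated with mollifications of $E_\ee$, which are equi-Lipschitz orientation-preserving diffeomorphisms. Hence $\Psi_t$ is onto and, by weak continuity of determinants, $\det D\Psi_t\ge0$ and $\int\det D\Psi_t=1$. By the area formula, a.e.\ point has exactly one preimage under $\Psi_n$, for every $n\in\mathbb N$. Any solution of \eqref{eq:DB} satisfies $X(t)=\Psi_{n-t}(X(n))$ for $0\le t\le n$. It is therefore determined by $X(0)$ whenever $X(0)$ is such a point.\qed

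\section{Convergence to the local equation}\label{sec:conv}

In the next two lemmas we fix a configuration with $E_\ee(X)\le M$ and an optimal family, and we write $c_i(y)=c(y-X_i,s_i)$. The measure $\frac1N\sum_i\delta_{X_i}\otimes u_i$ is a transport plan between $\mu$ and $u$. Since $c\ge0$, Lemma~\ref{lem:coercive} and \ref{c3} give
\begin{equation}\label{eq:apriori}
\|u\|_{H^1}+\mC\le C,\qquad\W_2^2(\mu,u)\le C\kappa.
\end{equation}
Note that $u_i\le Nu$. Hence $u_i$ is absolutely continuous and concentrated on $\{u>0\}$.

\subsection{Consistency}

\begin{lem}\label{lem:consistency}
For every smooth vector field $\xi$,
\[
\Big|\avg v_i\cdot\xi(X_i)-\mQ(u,\xi)\Big|\le\pi\|\nabla\xi\|_{L^\infty}\min\{\kappa,\mC\}.
\]
\end{lem}

\begin{proof}
Let $\Phi_t$ be the flow of $\xi$ and $J_t=\det D\Phi_t$. A change of variables gives
\[
\mf[(\Phi_t)_\#u]=\int_\Td\Big(\frac12\big|D\Phi_t^{-T}\nabla(u/J_t)\big|^2-f(u/J_t)\Big)J_t\diff x.
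\]
The derivative of this expression at $t=0$ is $-\mQ(u,\xi)$. Since $((\Phi_t)_\#u_i,s_i)$ is a competitor in \eqref{eq:energy} for all $t\in\R$, we obtain
\[
\mQ(u,\xi)=\avg\int\nabla c_i\cdot\xi\diff u_i=\avg v_i\cdot\xi(X_i)+\avg\int\nabla c_i\cdot\big(\xi-\xi(X_i)\big)\diff u_i.
\]
We bound the last sum with \ref{c2}.
\end{proof}

\subsection{The \texorpdfstring{$H^2$}{H2} estimate}

\begin{lem}\label{lem:H2}
We have $u\in H^2(\Td)$ and $\|\Delta u\|_{L^2}^2\le2D+C$.
\end{lem}

\begin{proof}
We divide the proof into three steps.

\textit{Step 1. A Kantorovich potential.} Let $G(r)=\int(\frac12|\nabla r|^2-f'(u)r)$. Since $f$ is convex, $\mf[r]-\mf[u]\le G(r)-G(u)$. Therefore $(u_i)$ also minimises $G(r)+\frac1N\sum_i\int c_i\diff r_i$ among all $r_i\in\mP(\Td)$ such that $r=\frac1N\sum_ir_i\in H^1$. For fixed $r$, by Kantorovich duality, the minimum over the decompositions $(r_i)$ equals $\max_{\lambda\in K}L(r,\lambda)$, where
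\[
L(r,\lambda)=G(r)+\avg\lambda_i+\int\psi_\lambda\,r,\qquad\psi_\lambda=\min_i(c_i-\lambda_i),\qquad K=\big[0,\max_i\|c_i\|_{L^\infty}\big]^N.
\]
The restriction to $K$ is possible because an optimal dual pair can be normalised by $\max\psi_\lambda=0$ and $\lambda_i=\min(c_i-\psi_\lambda)$.

The function $L$ is convex, continuous and coercive in $r\in H^1\cap\mP$, and concave and continuous in $\lambda$ on the compact convex set $K$. By the minimax theorem \cite[Chapter VI]{ET} it has a saddle point. As $u$ minimises $\max_\lambda L(\cdot,\lambda)$, there is $\lambda$ such that $(u,\lambda)$ is a saddle point. We put $\psi=\psi_\lambda$, which is Lipschitz.

The maximality in $\lambda$ means that $\sum_i\int(c_i-\lambda_i-\psi)\diff u_i=0$. The integrands are nonnegative, so the $i$-th one attains its minimum at $u_i$-a.e.\ point. Since $\psi$ is differentiable a.e.,
\begin{equation}\label{eq:gradpsi}
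\nabla\psi=\nabla c_i\qquad u_i\text{-a.e.}
\end{equation}

\textit{Step 2. Comparison with the heat flow.} As in the flow interchange technique of \cite{MMS}, we use the competitor $r_t=e^{t\Delta}u$. The inequality $L(u,\lambda)\le L(r_t,\lambda)$ reads
\[
\int_0^t\|\Delta r_{t'}\|_{L^2}^2\diff t'\le\int_0^t\!\!\int_\Td\big(\psi-f'(u)\big)\Delta r_{t'}\diff x\diff t'.
\]
Since $\|\Delta r_t\|_{L^2}$ is nonincreasing, it is bounded by $\|\psi-f'(u)\|_{L^2}$. Thus $u\in H^2$. We divide by $t$ and let $t\to0$. Take $\zeta$ and $b$ from Lemma~\ref{lem:log}. Using \eqref{eq:gradpsi} and the fact that $\nabla u=0$ a.e.\ on $\{u=0\}$, we get
\begin{equation}\label{eq:heat}
\|\Delta u\|_{L^2}^2\le-\int\nabla\psi\cdot\nabla u-\int f'(u)\Delta u\le-\avg\int\nabla c_i\cdot\zeta\diff u_i+C\|\Delta u\|_{L^2}.
\end{equation}

\textit{Step 3. Averaging over a blob.} Let $q_i(y)=q(y-X_i)$ and $a_i=s_i^2/(s_i^2+q_i)\le1$. We have $\partial_sc(y-X_i,s_i)=\kappa(2a_i(y)-1)/s_i$. Increasing $s_i$ is always admissible, so
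\[
A_i\coloneqq\int a_i\diff u_i\ge\frac12.
\]
We define $\bar\zeta_i=A_i^{-1}\int a_i\zeta\diff u_i$. By Jensen's inequality and Lemma~\ref{lem:log},
\[
\avg|\bar\zeta_i|^2\le2\int|\zeta|^2u\le2\|b\|_{L^1}.
\]
From \eqref{eq:gradc} and $a_i\sqrt{q_i}\le s_i/2$ we obtain, for all $y,y'$,
\[
|\nabla c_i(y)|\,a_i(y')\,|y-y'|\le\pi\kappa\,\frac{\sqrt{q_i(y)}\big(\sqrt{q_i(y)}+s_i/2\big)}{s_i^2+q_i(y)}\le4\kappa.
\]
Recall that $v_i=\int\nabla c_i\diff u_i$. Lemma~\ref{lem:log} now yields
\[
\Big|\int\nabla c_i\cdot\zeta\diff u_i-v_i\cdot\bar\zeta_i\Big|\le2\iint|\nabla c_i(y)|\,a_i(y')\,|\zeta(y)-\zeta(y')|\diff u_i(y)\diff u_i(y')\le16\kappa\int\frac bu\diff u_i.
\]
When we average over $i$, the weight $1/u$ cancels. Inserting the result in \eqref{eq:heat}, we find
\[
\|\Delta u\|_{L^2}^2\le\big(2D\|b\|_{L^1}\big)^{1/2}+16\kappa\|b\|_{L^1}+C\|\Delta u\|_{L^2}\le D+C\|\Delta u\|_{L^2}.
\]
Young's inequality concludes the proof.
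\end{proof}

\subsection{Passage to the limit. Proof of Theorem~\ref{thm:main}}

By \eqref{eq:EDI}, \eqref{eq:hyp} and Lemma~\ref{lem:coercive}, the energies stay bounded and $\int_0^TD_k\le C$. Hence \eqref{eq:apriori} holds uniformly in $t$ and $k$. Since $\kappa_k\to0$, Lemma~\ref{lem:compact} provides a subsequence and a limit $\rho$ with $\rho(0)=\rho_0$.

By Lemma~\ref{lem:H2}, $u^k$ is bounded in $L^2(0,T;H^2)$. Thus $\rho$ belongs to this space, and
\[
\int_0^T\|\nabla(u^k-\rho)\|_{L^2}^2\le\sup_t\|u^k-\rho\|_{L^2}\int_0^T\|\Delta(u^k-\rho)\|_{L^2}\to0.
\]
This proves \eqref{eq:conv}. By Lemma~\ref{lem:consistency}, the right-hand side of \eqref{eq:continuity} equals $\int_0^T\mQ(u^k,\nabla\varphi)\diff t+O(\kappa_k)$. It converges to $\int_0^T\mQ(\rho,\nabla\varphi)\diff t$, because $\mQ$ is Lipschitz on bounded subsets of $H^1$. Hence $\rho$ is a weak solution.\qed

\subsection{The number of particles. Proof of Proposition~\ref{prop:number}}

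For (i), write a $\W_1$-optimal plan between $\mu$ and $\rho_0$ as $\frac1N\sum_i\delta_{X_i}\otimes u_i$ and take $s_i=\ee$. We have $c(z,\ee)\le2\kappa\log(1+|z|/\ee)$, and we apply Jensen's inequality.

For (ii), let $\Gamma:[0,1]\to[0,1]^d$ be the Hilbert curve, which is $\frac1d$-H\"older and measure preserving. It sends the density $\rho_0\circ\Gamma$ to $\rho_0$. We cut $[0,1]$ into intervals $I_i$ of mass $1/N$ for this density and choose $X_i\in\Gamma(I_i)$. Then $\W_1(\mu,\rho_0)\le\frac CN\sum_i|I_i|^{1/d}\le CN^{-1/d}$. If $\inf\rho_0>0$, then $|I_i|\le C(\rho_0)/N$, which gives the bound for $\W_2$.

For (iii), by \eqref{eq:apriori}, \ref{c1} and Markov's inequality, at least half of the mass of $u$ lies in the union $A$ of the balls of radius $\ee e^{C/\kappa}$ around the particles. Hence $\frac14\le\|u\|_{L^2}^2|A|\le CN\ee^de^{Cd/\kappa}$.\qed

\section{Rate of convergence. Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

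We use a relative energy, as done in \cite{GMN} for the quadratic cost and in \cite{LT} for energies of Cahn-Hilliard type. Constants may depend on $\rho$. We put
\[
P=-\Delta\rho-f'(\rho),\qquad V=-\nabla P,\qquad e=u-\rho,\qquad D_V=\avg|v_i-V(X_i)|^2,
\]
so that $\partial_t\rho+\dive(\rho V)=0$.

\textit{Step 1. The relative energy.} Let $\frac1N\sum_i\delta_{X_i(0)}\otimes\rho_i$ be a $\W_2$-optimal plan between $\mu(0)$ and $\rho(0)$. Using $(\rho_i,\ee)$ as a competitor, we get $E_\ee(X(0))\le\mf[\rho(0)]+\theta^2/\tau$. In particular \eqref{eq:apriori} holds on $[0,T]$. With $\Phi_t$ the flow of $V$, we define the Lipschitz functions
\[
\mH(t)=E_\ee(X)-\mf[\rho]-\int P\diff(\mu-\rho),\qquad Y(t)=\avg\int|X_i(t)-\Phi_t(y)|^2\diff\rho_i(y).
\]
Then $\mH(0)\le\theta^2/\tau+C\theta$ and $Y(0)=\theta^2$. Moreover,
\begin{equation}\label{eq:Y}
\W_2^2(\mu,\rho)\le Y,\qquad Y'\le2\sqrt{D_VY}+CY.
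\end{equation}

\textit{Step 2. Coercivity.} Let $R=f(u)-f(\rho)-f'(\rho)e$. We have
\[
\mH=\frac12\|\nabla e\|_{L^2}^2-\int R+\mC+\int P\diff(u-\mu).
\]
As $\rho$ is bounded above and away from zero, $0\le R\le C(e^2+|e|^{m_c})$. Since $\|e\|_{H^1}\le C$,
\begin{equation}\label{eq:R}
\int R\le C\|e\|_{L^2}\Big(\|e\|_{L^2}+\|e\|_{L^{2+4/d}}^{1+2/d}\Big)\le C\|e\|_{L^2}\|\nabla e\|_{L^2}.
\end{equation}
By \eqref{eq:interp} and \eqref{eq:Y}, this is at most $\frac14\|\nabla e\|_{L^2}^2+C\W_1(u,\mu)+CY$. By \ref{c4}, for any fixed $\delta>0$ and small $\ee$,
\begin{equation}\label{eq:W1}
\W_1(u,\mu)\le\delta\,\mC+C_\delta\tau.
\end{equation}
Hence there is a constant $A$ such that, for small $\ee$,
\[
\mathcal G\coloneqq\mH+A(Y+\tau)\ge\frac14\|\nabla e\|_{L^2}^2+\frac12\mC+Y+\tau.
\]

\textit{Step 3. Evolution.} By \eqref{eq:EDI}, for a.e.\ $t$,
\[
\mH'+D_V=-\avg v_i\cdot V(X_i)+\int|V|^2\diff\mu-\int\partial_tP\diff(\mu-\rho).
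\]
We apply Lemma~\ref{lem:consistency} to the first term, and replace $\mu$ by $u$ in the others by means of \eqref{eq:W1}. This gives
\[
\mH'+D_V\le-\mQ(u,V)+\int|V|^2u-\int e\,\partial_tP+C(\mC+\tau).
\]
By \eqref{eq:Qsmooth}, $\mQ(\rho,V)=\int|V|^2\rho$, and the derivative of $\mQ(\cdot,V)$ at $\rho$ in the direction $e$ is
\[
\int P\dive(eV)+\int e\,\big(-\Delta-f''(\rho)\big)\dive(\rho V)=\int|V|^2e-\int e\,\partial_tP.
\]
From the definition of $\mQ$ and \eqref{eq:R}, the remainder in this first-order expansion is at most $C\|e\|_{H^1}^2+C\int R\le C\|\nabla e\|_{L^2}^2$. Therefore $\mH'+D_V\le C\mathcal G$. Together with \eqref{eq:Y}, this yields $\mathcal G'\le C\mathcal G$. Since $2\theta\le\tau+\theta^2/\tau$, we have $\mathcal G(0)\le C(\tau+\theta^2/\tau)$, and Gr\"onwall's lemma concludes the proof.\qed

\section{Rigid blobs in dimension one. Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

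In this section primes denote space derivatives and $\eta\coloneqq1/(N\ee^2)$. The kernel is positive and satisfies $\omega_\ee-\ee^2\omega_\ee''=\delta_0$ and $\ee|\omega_\ee'|\le\omega_\ee$. For a configuration of distinct points we put
\[
u=\omega_\ee\ast\mu,\qquad w=\omega_\ee\ast u,\qquad h=\omega_\ee\ast f'(u).
\]
Then $w,h\in C^2(\T)$, and
\begin{equation}\label{eq:ode}
\ee^2u''=u-\mu,\quad\ \ee^2w''=w-u,\quad\ \ee^2h''=h-f'(u),\quad\ \ee^4w''''=\mu+w-2u.
\end{equation}

\subsection{The particle system and its stress}

We have $\int(u')^2=N^{-2}\sum_{i,j}W(X_i-X_j)$, where $W=-(\omega_\ee\ast\omega_\ee)''$ is even and smooth away from $0$. Hence \eqref{eq:RB} reads
\[
\dot X_i=v_i=\tfrac12\big(w'''(X_i+)+w'''(X_i-)\big)+h'(X_i).
\]
The right-hand side is locally Lipschitz on configurations of distinct points. For consecutive particles, \eqref{eq:ode} gives
\[
v_{i+1}-v_i=\frac1{N\ee^4}+\int_{X_i}^{X_{i+1}}\Big(\frac{w-2u}{\ee^4}+h''\Big)\ge-C(\ee)(X_{i+1}-X_i).
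\]
So there are no collisions, the solution is unique and global, and $\mf[u(t)]+\int_0^tD=\mf[u(0)]$. Since $\W_2(u,\mu)\le C\ee$, Lemmas~\ref{lem:coercive} and~\ref{lem:compact} apply to every sequence of solutions with bounded initial energy.

We define
\[
\vartheta=\tfrac12\ee^4(w''')^2,\qquad\Pi=uh-f(u)-\ee^2u'h',
\]
and the stress
\begin{equation}\label{eq:sigma}
\sigma=\tfrac12(w')^2-uw''-\vartheta=\tfrac32(w')^2-\tfrac12(w^2)''+\ee^2(w'')^2-\vartheta.
\end{equation}
By \eqref{eq:ode} we have $(\frac12(w')^2-uw'')'=(w-2u)w'''$, $\vartheta'=w'''(\mu+w-2u)$ and $\Pi'=h'\mu$. Here $w'''$ is evaluated at the particles as the mean of its one-sided limits. Thus
\begin{equation}\label{eq:stress}
(\sigma-\Pi)'=-\avg v_i\delta_{X_i},\qquad\operatorname*{osc}_I(\sigma-\Pi)\le\sqrt{D\,\mu(I)}
\end{equation}
for every closed arc $I$. Since $u'=w'-\ee^2w'''$, we also have
\begin{equation}\label{eq:split}
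\frac12\int(u')^2=\int\Big(\frac12(w')^2+\ee^2(w'')^2+\vartheta\Big).
\end{equation}

From now on we assume that $\|u\|_{H^1}\le M$. Then $u$ and $f'(u)$ are bounded and have a fixed modulus of continuity. Hence $w-u$, $h-f'(u)$ and $\ee h'$ tend to zero with $\ee$, uniformly in $x$ and in the configuration. Using $\ee|u'|\le u$, and then \eqref{eq:sigma}--\eqref{eq:split}, we get
\begin{equation}\label{eq:Pi}
\|\Pi-\chi u^m\|_{L^\infty}\to0\ \text{ as }\ee\to0,\qquad\|\sigma\|_{L^\infty}\le C(1+\sqrt D).
\end{equation}

\subsection{Estimates at a fixed time}

We first control the energy at the scale of the blobs.

\begin{lem}\label{lem:micro}
We have $\int\big(\ee^2(w'')^2+\vartheta\big)\le C\big(\eta+\sqrt{\ee(1+D)}\big)$.
\end{lem}

\begin{proof}
Call a particle slow if $v_i^2\le(1+D)\ee^{-3}$. The other particles have total mass less than $\ee^3$. Hence slow particles exist, and they cut $\T$ into open arcs $J$ with $\mu(J)\le\ee^3$. On each arc, let $z$ vanish at the endpoints and solve $\ee^4z'=w-2u-\gamma_J$, where $\gamma_J$ is the mean of $w-2u$ on $J$. Then
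\[
\int_\T z\,(w-2u)'=-\ee^4\int_\T(z')^2\le0.
\]
On $J$ we have $\ee^4(w'''-z)'=\mu+\gamma_J$. Therefore $w'''-z$ differs from the affine interpolation of its boundary values by at most $\ee^{-4}\mu(J)\le\ee^{-1}$. These boundary values are at most $|v_i|+\|h'\|_{L^\infty}+1/(2N\ee^4)$ in modulus, with $X_i$ slow. As $\|h'\|_{L^\infty}\le C/\ee$, we get
\[
\ee^2\|w'''-z\|_{L^\infty}\le\sqrt{\ee(1+D)}+C\ee+\eta.
\]
Finally, $(w-2u)'=2\ee^2w'''-w'$, so that
\[
\int\big(4\vartheta+\ee^2(w'')^2\big)=\ee^2\int w'''(w-2u)'\le\ee^2\int(w'''-z)(w-2u)'\le3M\ee^2\|w'''-z\|_{L^\infty}.\qedhere
\]
\end{proof}

The next result plays the role of Lemma~\ref{lem:H2}. We omit the index $k$ on $u$, $w$, $\sigma$, $\vartheta$ and $\Pi$.

\begin{prop}\label{prop:static}
Consider a sequence of configurations with $\ee_k\to0$, $\eta_k\to0$, $\|u\|_{H^1}\le M$ and $D_k\le\Lambda$, such that $u\to\rho$ uniformly. Then $u\to\rho$ in $H^1(\T)$. Moreover, $\rho\in H^2(\T)$ and $\|\rho''\|_{L^2}^2\le C(1+\Lambda)$.
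\end{prop}

\begin{proof}
It suffices to argue along a subsequence.

\textit{Step 1. The limit stress.} We have $\mu_k(I)\le C|I|+o(1)$ uniformly over arcs $I$. By \eqref{eq:stress} and \eqref{eq:Pi}, the functions $\sigma$ are bounded and asymptotically equicontinuous. So we may assume that they converge uniformly to a continuous function $\sigma_\infty$. We pass to the limit in $|\int(\sigma-\Pi)\xi'|\le\sqrt\Lambda\|\xi\|_{L^2(\mu_k)}$ for smooth $\xi$. This gives a function $v$ with
\[
(\sigma_\infty-\chi\rho^m)'=-\rho v,\qquad\int\rho v^2\le\Lambda.
\]
On a compact interval in $\{\rho>0\}$, the first expression in \eqref{eq:sigma} shows that $w''$ is bounded in $L^1$. Hence $w'\to\rho'$ in $L^2$ there. Since $\vartheta\to0$ in $L^1$ by Lemma~\ref{lem:micro}, the same expression shows that $w''$ converges in $L^1$. It follows that $\rho$ is locally $H^3$ on $\{\rho>0\}$, where
\begin{equation}\label{eq:limitODE}
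\rho\rho''=\tfrac12(\rho')^2-\sigma_\infty,\qquad\rho'''=v-f''(\rho)\rho'.
\end{equation}

\textit{Step 2. The stress is nonpositive in the vacuum.} Let $\rho(y)=0$, and let $y_k$ minimise $w(x)+(x-y)^2$ over $x\in\R$. Then $(y_k-y)^2\le w(y)\to0$, $w'(y_k)\to0$ and $w''(y_k)\ge-2$. Therefore
\[
\sigma(y_k+)\le\tfrac12w'(y_k)^2+2u(y_k)\to0.
\]
This proves that $\sigma_\infty\le0$ on $\{\rho=0\}$.

\textit{Step 3. Zero contact angle.} Let $y$ be the left endpoint of a component of $\{\rho>0\}$, and let $\beta>0$. By Step 2, $\sigma_\infty\le\beta^2/4$ on some interval $(y,y_1]$ of that component. There, by \eqref{eq:limitODE}, $\rho\rho''\ge\beta^2/4$ whenever $|\rho'|\ge\beta$. So $\rho'$ can cross the levels $\pm\beta$ only upwards.

If $\rho'(x)\le-\beta$ at some $x\in(y,y_1]$, then $\rho'\le-\beta$ on $(y,x)$. This is impossible, since $\rho(y)=0$. If $\rho'\ge\beta$ at points arbitrarily close to $y$, then $\rho'\ge\beta$ on $(y,y_1]$. In that case $\rho$ is convex there, so $\rho'$ is bounded and $\rho(x)\le C(x-y)$. Then $\rho''\ge\beta^2/(4C(x-y))$ is not integrable, which contradicts the boundedness of $\rho'$. Hence $\rho'(x)\to0$ as $x\downarrow y$. The same holds at right endpoints.

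\textit{Step 4. Strong convergence.} We use \eqref{eq:sigma}, Lemma~\ref{lem:micro} and Step 2, and then integrate \eqref{eq:limitODE} by parts on each component:
\[
\lim_k\frac32\int(w')^2=\int\sigma_\infty\le\int_{\{\rho>0\}}\sigma_\infty=\frac32\int(\rho')^2.
\]
By \eqref{eq:split} and Lemma~\ref{lem:micro}, $\limsup_k\|u'\|_{L^2}\le\|\rho'\|_{L^2}$. Thus $u\to\rho$ in $H^1$.

\textit{Step 5. The $H^2$ bound.} Let $\Omega$ be a finite union of components of $\{\rho>0\}$, possibly equal to $\T$. For $\delta>0$ we put $g=\rho/(\rho+\delta)$ and
\[
A_1=\int_\Omega g(\rho'')^2,\qquad A_2=\frac23\int_\Omega\frac{\delta(\rho')^4}{(\rho+\delta)^3},\qquad B=\int_\Omega\frac{(\rho')^4}{(\rho+\delta)^2}.
\]
By Step 3 and \eqref{eq:limitODE}, $\rho'\to0$ and $\rho\rho''$ stays bounded at $\partial\Omega$. Moreover $\rho\rho'''\in L^2(\Omega)$. We integrate over $\Omega$ the derivatives of
\[
g\rho'\rho''-\frac{\delta(\rho')^3}{3(\rho+\delta)^2}\qquad\text{and}\qquad\frac{\rho(\rho')^3}{(\rho+\delta)^2}.
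\]
The boundary terms vanish. We find that $A_1$ is finite, and that
\[
A_1+A_2=-\int_\Omega g\rho'\rho''',\qquad B=3A_2+3\int_\Omega g\rho''\frac{(\rho')^2}{\rho+\delta}\le3A_2+3\sqrt{A_1B}.
\]
The second relation gives $B\le9(A_1+A_2)$. In the first one we insert \eqref{eq:limitODE}. Since $g^2/\rho+gf''(\rho)\le C/(\rho+\delta)$,
\[
A_1+A_2\le\Lambda+C\int_\Omega\frac{(\rho')^2}{\rho+\delta}\le\Lambda+C\sqrt B\le\Lambda+C\sqrt{A_1+A_2}.
\]
Letting $\delta\to0$, we get $\int_\Omega(\rho'')^2\le C(1+\Lambda)$. By Step 3, the functions $\rho'\mathbf 1_\Omega$ belong to $H^1(\T)$, with derivative $\rho''\mathbf 1_\Omega$. They converge to $\rho'$ in $L^2$ as $\Omega$ exhausts $\{\rho>0\}$, which concludes the proof.
\end{proof}

\subsection{Convergence above the threshold. Proof of (i)}

Let $\rho$ be given by Lemma~\ref{lem:compact}. Proposition~\ref{prop:static} gives $\|\rho''(t)\|_{L^2}^2\le C(1+\liminf_kD_k(t))$ for every $t$. By Fatou's lemma, $\rho\in L^2(0,T;H^2)$. The proposition also shows that
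\[
\mathbf 1_{\{D_k(t)\le\Lambda\}}\|u^k(t)-\rho(t)\|_{H^1}\to0\qquad\text{for all }t\text{ and }\Lambda.
\]
Since $|\{D_k>\Lambda\}|\le C/\Lambda$, the sequence $u^k$ converges to $\rho$ in $L^2(0,T;H^1)$, and so does $w$. By \eqref{eq:stress}, the right-hand side of \eqref{eq:continuity} is $\int_0^T\!\int(\sigma-\Pi)\varphi''$. By \eqref{eq:sigma}, \eqref{eq:Pi} and Lemma~\ref{lem:micro}, it converges to
\[
\int_0^T\!\!\int_\T\Big(\frac32(\rho')^2\varphi''+\rho\rho'\varphi'''-\chi\rho^m\varphi''\Big)=\int_0^T\mQ(\rho,\varphi')\diff t.
\]
Hence $\rho$ is a weak solution.

For a quantile configuration, let $F(x)=\int_{x_0}^x\rho_0$ and $S=N^{-1}\lfloor NF+\frac12\rfloor-F$. Then $\mu=\rho_0+S'$ and $|S|\le1/(2N)$. The Fourier coefficients of $\omega_\ee''$ are bounded by $\ee^{-2}$, so
\begin{equation}\label{eq:quantile}
u'=\omega_\ee\ast\rho_0'+\omega_\ee''\ast S,\qquad\|\omega_\ee''\ast S\|_{L^2}\le\eta\|NS\|_{L^2}\le\eta/2.
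\end{equation}
Thus these configurations converge to $\rho_0$ with bounded energy as soon as $\eta_k$ is bounded.\qed

\subsection{Failure at and below the threshold. Proof of (ii) and (iii)}

We start with (ii). Let $J=\{\rho_0>0\}$ and $\gamma=1/(24a^2)$. Suppose that a subsequence converges to a weak solution $\rho$. By Lemma~\ref{lem:compact} we may assume that $u$ and $w$ converge to $\rho$ uniformly on $[0,T]\times\T$, with $\rho(0)=\rho_0$. We show that this would require more energy than is available.

\textit{Step 1. The initial energy.} The function $S$ vanishes outside $J$, and $F$ is a $C^1$ diffeomorphism from $J$ onto $(0,1)$. The square of the sawtooth function $\lfloor y+\frac12\rfloor-y$ has mean $\frac1{12}$, so $\|NS\|_{L^2}^2\to|J|/12$. In \eqref{eq:quantile}, the first term converges strongly to $\rho_0'$ and the second converges weakly to zero. Hence
\begin{equation}\label{eq:initial}
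\limsup_k\mf[u^k(0)]\le\mf[\rho_0]+\gamma|J|.
\end{equation}

\textit{Step 2. The defect measures.} Along a subsequence, as nonnegative measures on $(0,T)\times\T$,
\[
\tfrac32(w'-\rho')^2+\ee^2(w'')^2\rightharpoonup\nu,\qquad\vartheta\rightharpoonup\bar\vartheta.
\]
We pass to the limit in $\partial_t\mu=(\sigma-\Pi)''$, using \eqref{eq:sigma} and \eqref{eq:Pi}, and subtract the equation for $\rho$. This gives $(\bar\vartheta-\nu)''=0$. Therefore
\[
\bar\vartheta-\nu=\lambda(t)\diff t\diff x,
\]
where $\lambda\in L^\infty(0,T)$ because of \eqref{eq:split}.

\textit{Step 3. The defect on the wet set.} Let $I_1\times I_2\subset(0,T)\times\T$ be a compact rectangle on which $\rho$ has minimum $\alpha>0$ and maximum $\beta$. By \eqref{eq:sigma} and \eqref{eq:Pi}, $w''$ is bounded in $L^2(I_1;L^1(I_2))$. Hence $\ee^2(w'')^2=(w-u)w''\to0$ in $L^1(I_1\times I_2)$. Moreover, the inequality $\|g'\|_{L^2}\le\delta\|g''\|_{L^1}+C_\delta\|g\|_{L^\infty}$ on $I_2$ shows that $w'$ is a Cauchy sequence in $L^2(I_1\times I_2)$. Thus $\nu=0$ on the open set $\{\rho>0\}$.

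For $t\in I_1$, the particles cut $I_2$ into at most $N(\beta+o(1))|I_2|$ intervals, of lengths $\ell_j$. On each of them $\ee^4w''''=w-2u\le-\alpha+o(1)$. A function with $g'\le-K\le0$ on an interval of length $\ell$ satisfies
\[
\int g^2\ge\frac1{2\ell}\iint\big(g(x)-g(y)\big)^2\diff x\diff y\ge\frac{K^2\ell^3}{12}.
\]
We apply this to $g=w'''$ and use Jensen's inequality. Uniformly in $t\in I_1$,
\[
\int_{I_2}\vartheta\ge\frac{\alpha^2-o(1)}{24\,\ee^4}\sum_j\ell_j^3\ge\Big(\frac{\alpha^2}{\beta^2}-o(1)\Big)\frac{\eta^2}{24}|I_2|.
\]
Therefore $\int_{I_1}\lambda\ge\gamma|I_1|\alpha^2/\beta^2$. For every $t$ there is $x$ with $\rho(t,x)>0$. Shrinking the rectangle to such a point, we obtain $\lambda\ge\gamma$ at all Lebesgue points of $\lambda$.

\textit{Step 4. Conclusion.} By Steps 2 and 3, $\bar\vartheta\ge\gamma\diff t\diff x$ on all of $(0,T)\times\T$, including the vacuum. We average the inequality $\mf[u^k(t')]\le\mf[u^k(0)]$ over $t'\in(0,t)$ and pass to the limit with \eqref{eq:split} and \eqref{eq:initial}:
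\[
\frac1t\int_0^t\mf[\rho(t')]\diff t'+\gamma\le\mf[\rho_0]+\gamma|J|.
\]
As $t\to0$, lower semicontinuity gives $\gamma\le\gamma|J|$. This contradicts $|J|<1$ and proves (ii).

For (iii), we integrate the Fej\'er kernel of order $K$ against $\mu\otimes\mu$ and keep only the diagonal terms. Since $\widehat\mu(n)=(1+4\pi^2\ee^2n^2)\widehat u(n)$, this gives
\[
\frac KN\le\sum_{|n|<K}|\widehat\mu(n)|^2\le2\|u\|_{L^2}^2+8\pi^2\ee^4K^2\|u'\|_{L^2}^2.
\]
If $\|u\|_{H^1}\le M$, the choice $K=\lceil2M^2+1\rceil N$ yields $1\le C(M)(N\ee^2)^2$. By Lemma~\ref{lem:coercive}, this proves (iii).\qed

\begin{rem}
In case (ii) the particles pay an additional energy $\gamma$ per unit of wet length. This is the term that produces a nonzero contact angle in the model of Otto \cite{Ot}, and it suggests a contact slope $\sqrt{2\gamma}=1/(\sqrt{12}\,a)$. We do not identify the limit dynamics in this regime.
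\end{rem}

\end{document}
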